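\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\mS}{\mathcal S}
\newcommand{\mL}{\mathcal L}
\newcommand{\mD}{\mathcal D}
\newcommand{\ov}{\overline}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[K\"ahler--Ricci solitons on labelled polytopes]
{K\"ahler--Ricci solitons on labelled polytopes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
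We give a short proof of Legendre's theorem that every monotone labelled
polytope, rational or not, carries a unique K\"ahler--Ricci soliton satisfying
the Guillemin boundary condition, and hence that every simple polytope has a
K\"ahler--Einstein labelling, unique up to scale. No continuity method is used.
A solution in the interior is found by minimization. Its boundary behaviour
follows from two estimates, the first of which says that $u-\frac12L\log L$ is
convex, where $u$ is the symplectic potential and $L$ is the defining function
of any facet.
\end{abstract}

\maketitle

\section{Introduction}

Wang and Zhu~\cite{WZ} proved that every toric Fano manifold admits a
K\"ahler--Ricci soliton, which is Einstein exactly when the Futaki invariant
vanishes. Shi and Zhu~\cite{SZ} treated orbifolds. Legendre~\cite{Leg} showed
that the result is really about convex polytopes and needs no rationality
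assumption. The purpose of this paper is to prove her theorems directly on the
polytope. We begin by recalling them.

A \emph{labelled polytope} $(P,\nu)$ is a bounded simple open polytope
$P=\{L_1>0,\dots,L_d>0\}\subset\bR^n$, given by one affine function $L_k$ for
each facet $F_k$, together with the inward normals $\nu_k=\nabla L_k$. It has a
space of symplectic potentials $\mS(P,\nu)$ and an extremal affine function
$A_{(P,\nu)}$. Each $u\in\mS(P,\nu)$ defines a K\"ahler metric $g_u$ on
$P\times\bR^n$. These objects are described in Section~\ref{sec:toric}.

\begin{definition}
$(P,\nu)$ is \emph{monotone} if there are $p\in P$ and $\lambda>0$ with
$L_k(p)=1/\lambda$ for all $k$. The point $p$, which is unique because $P$ is
bounded, is the \emph{preferred point}.
\end{definition}

\begin{theorem}[\cite{Leg}]\label{thm:label}
Every bounded simple polytope $P$ has a labelling $\nu$, unique up to a common
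positive factor, such that $(P,\nu)$ is monotone and $A_{(P,\nu)}$ is constant.
\end{theorem}

Suppose that $(P,\nu)$ is monotone with preferred point $0$. The function
$a\mapsto\int_Pe^{2a\cdot x}dx$ is strictly convex and proper, so there is a
unique $a\in\bR^n$ such that
\begin{equation}\label{eq:a}
\int_P x\,e^{2a\cdot x}\,dx=0 .
\end{equation}
The K\"ahler--Ricci soliton equation is, see~\cite{Don},\footnote{The second
term is written $+\lambda h$ in~\cite{Leg}, with $h$ the Legendre transform of
$u$. The sign compatible with the boundary condition is $h=u-x\cdot\nabla u$.}
\begin{equation}\label{eq:soliton}
\tfrac12\log\det D^2u-\lambda\,(x\cdot\nabla u-u)=a\cdot x .
\end{equation}

\begin{theorem}[\cite{Leg}]\label{thm:main}
Let $(P,\nu)$ be a monotone labelled polytope with preferred point $0$. Then
\eqref{eq:soliton} has a solution $u\in\mS(P,\nu)$, and any two such solutions
differ by an affine function. The soliton $g_u$ is K\"ahler--Einstein if and
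only if $A_{(P,\nu)}$ is constant.
\end{theorem}

\begin{corollary}[\cite{Leg}]\label{cor:KE}
Every bounded simple polytope $P$ has a labelling $\nu$, unique up to a common
positive factor, for which $\mS(P,\nu)$ contains the potential of a
K\"ahler--Einstein metric. If $P$ is a lattice polytope, then $\ov P$ is the
moment polytope of a compact toric K\"ahler--Einstein orbifold, unique up to
homothety and orbifold covering.
\end{corollary}

The proof of Theorem~\ref{thm:main} in~\cite{Leg} carries three continuity
methods over to the non rational setting: those of Yau~\cite{Yau},
Zhu~\cite{Zhu} and Wang--Zhu, with the second and third order estimates of
Tian--Zhu~\cite{TZ}. Continuity arguments are also used in~\cite{Don,DGSW}.
Berman and Berndtsson~\cite{BB} found a variational proof of existence, valid
for any convex body, which was extended in~\cite{CK}. It gives a solution that
is smooth in $P$ and H\"older continuous on $\ov P$, but it does not give the
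Guillemin boundary condition required in Theorem~\ref{thm:main}. That condition
has been studied for the equation $\det D^2u=h(x)/\prod L_k$, with $h$
prescribed, by Rubin~\cite{Rub} and by Huang and Shen~\cite{HS}. The proof
in~\cite{HS} is an induction over the faces, with barriers, blow-up and a
Liouville theorem.

We start from the variational solution, whose construction takes half a page,
and obtain the boundary condition from two inequalities:
\[
D^2u\ \ge\ \frac{\nu_k\otimes\nu_k}{2L_k}\quad(1\le k\le d),
\qquad\qquad
\det D^2u\ \le\ \frac{C}{L_1\cdots L_d}.
\]
The first comes from one application of the maximum principle and the second
from two integrations by parts. They are proved on the open polytope, with no
assumption at the boundary, and treat faces of all codimensions at once.
Together they make the equation uniformly elliptic in the complex chart at each
vertex, where interior regularity theory applies.

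The computation behind the first inequality is Pogorelov's~\cite{Pog}. The
closest earlier bound known to us is Klartag's~\cite{Kla}, which controls the
Laplacian of the Legendre transform of $u$ by the outer radius of $P$ and does
not decay at $\del P$. The diffusion operator of Section~\ref{sec:est} and its
linear eigenfunctions also appear in~\cite{Kla}. The new points, as far as we
know, are the sharp form of the first inequality and the derivation of the
boundary condition from it. Besides textbook analysis, the proof of
Theorems~\ref{thm:label} and~\ref{thm:main} uses only the three general
regularity theorems stated in \S\ref{ssec:reg}.

\section{Labelled polytopes and toric geometry}\label{sec:toric}

\subsection{The boundary condition}
The space $\mS(P,\nu)$ consists of the functions $u\in C^0(\ov P)$ such that
\begin{itemize}
\item $u-\frac12\sum_kL_k\log L_k$ extends smoothly to a neighbourhood of
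$\ov P$;
\item the restriction of $u$ to $P$, and to the relative interior of every face
of positive dimension, has positive definite Hessian.
\end{itemize}
For such a $u$ we have $x\cdot\nabla u-p\cdot\nabla u\to+\infty$ at $\del P$ for
any fixed $p\in P$. So $\nabla u:P\to\bR^n$ is proper, and hence a
diffeomorphism. We write
\[
t=\nabla u(x),\qquad \phi(t)=x\cdot t-u(x),\qquad H=(D^2u)^{-1}.
\]
Thus $\phi$ is the Legendre transform of $u$, and $x=\nabla\phi(t)$,
$H=D^2\phi(t)$. The substitution $t=\nabla u$ shows that \eqref{eq:a} is
necessary for \eqref{eq:soliton} to have a solution in $\mS(P,\nu)$: it turns
the integral in \eqref{eq:a} into $\int\nabla\phi\,e^{-2\lambda\phi}dt=0$.

\subsection{The curvature and the extremal affine function}
The metric $g_u=\sum u_{ij}dx_idx_j+H_{ij}d\theta_id\theta_j$ is K\"ahler, with
holomorphic coordinates $t+i\theta$. Its K\"ahler form is $\omega=dd^c\phi$ and
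its Ricci form is $\rho=\frac12dd^c\log\det D^2u$, see~\cite{Abr,Don}. Let
$d\sigma$ be the measure on $\del P$ equal on $F_k$ to Euclidean measure divided
by $|\nu_k|$. The affine function $A_{(P,\nu)}$ is defined by
\begin{equation}\label{eq:A}
\int_PA_{(P,\nu)}\,f\,dx=2\int_{\del P}f\,d\sigma
\qquad\text{for all affine }f .
\end{equation}
We record the following standard fact.

\begin{lemma}\label{lem:KE}
Let $u\in\mS(P,\nu)$. Then $g_u$ is K\"ahler--Einstein if and only if $(P,\nu)$
is monotone and, with the preferred point as origin, $u$ solves
\eqref{eq:soliton} with $a=0$ up to an additive constant.
\end{lemma}

\begin{proof}
We have $\rho=\kappa\omega$ exactly when
$\frac12\log\det D^2u-\kappa\phi=q\cdot t+c$ for some $q\in\bR^n$, $c\in\bR$.
This proves sufficiency. Conversely, near an interior point of $F_k$ we have
$\log\det D^2u=-\log L_k+O(1)$ and $t=\frac12(\log L_k)\nu_k+O(1)$. Comparing
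coefficients of $\log L_k$ gives $\nu_k\cdot(\kappa x+q)=-1$ on $F_k$, so
$\nu_k\cdot(\kappa x+q)=\kappa L_k(x)-1$ everywhere. As $P$ is bounded, no
vector has negative product with every $\nu_k$, and therefore $\kappa>0$. Then
$-q/\kappa$ is the preferred point and $\lambda=\kappa$.
\end{proof}

\subsection{Normalization}\label{ssec:norm}
Let $(P,\nu)$ be as in Theorem~\ref{thm:main}. From here to the end of
Section~\ref{sec:main} we replace $L_k$ by $\lambda L_k$ and $u$ by $2\lambda u$
plus a constant. Then $L_k=1+\nu_k\cdot x$, and the boundary condition asks that
\[
v=u-u_o,\qquad\text{where}\quad u_o=\sum_kL_k\log L_k,
\]
be smooth on $\ov P$. Put $b=2a$ and let $d\mu=\gamma\,dx$ be the probability
measure on $P$ with density $\gamma$ proportional to $e^{b\cdot x}$. It has
barycentre $0$ by \eqref{eq:a}. For the right choice of the constant,
\eqref{eq:soliton} becomes
\begin{equation}\label{eq:MA}
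\det D^2u=\gamma(x)\,e^{x\cdot\nabla u-u},
\qquad\text{that is,}\qquad
\gamma(\nabla\phi)\det D^2\phi=e^{-\phi}.
\end{equation}
An \emph{entire solution} is a smooth convex solution $u$ of \eqref{eq:MA} on
$P$ for which $\nabla u:P\to\bR^n$ is a diffeomorphism. Every solution
satisfying the boundary condition is entire. We shall prove that an entire
solution exists, and that every entire solution satisfies the boundary
condition.

\section{Some classical theorems}

\subsection{Regularity}\label{ssec:reg}
We use the following results without proof.

\begin{theorem}[Caffarelli~\cite{Caf}; in this form {\cite[Theorem 1]{CF}}]
\label{thm:Caf}
Let $\phi:\bR^n\to\bR$ be convex. Suppose that $\nabla\phi$ pushes a probability
density $f_0$ on $\bR^n$ forward to a probability density $f_1$ on a bounded
convex open set $P$, with $\log f_0$ locally bounded and $\log f_1$ bounded. If
$f_0,f_1\in C^{k,\alpha}_{\rm loc}$, where $k\ge0$ and $0<\alpha<1$, then
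$\nabla\phi:\bR^n\to P$ is a diffeomorphism of class
$C^{k+1,\alpha}_{\rm loc}$.
\end{theorem}

\begin{theorem}[Evans, Krylov, Caffarelli; {\cite[Theorems 6.6 and 8.1]{CC}}]
\label{thm:EK}
Let $G$ be a concave, uniformly elliptic function on real symmetric matrices.
If $W$ is $C^{1,1}$ on a ball and $G(D^2W)$ agrees almost everywhere with a
Lipschitz function, then $W\in C^{2,\alpha}_{\rm loc}$ for some $\alpha>0$.
\end{theorem}

The statement in~\cite{CC} concerns viscosity solutions, and $W$ is one by
Bony's maximum principle~\cite{Bon}.

\begin{theorem}[Whitney~\cite{Whi}, Schwarz~\cite{Sch}]\label{thm:Wh}
A smooth function on $\bC^n$ invariant under rotation of each coordinate has
the form $F(|z_1|^2,\dots,|z_n|^2)$ with $F\in C^\infty(\bR^n)$.
\end{theorem}

\subsection{The theorem of Berman and Berndtsson}
The results and arguments of this subsection come from~\cite{BB}, see
also~\cite{CK}. We give the proofs in full.

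\begin{proposition}\label{prop:exist}
Equation \eqref{eq:MA} has an entire solution.
\end{proposition}

\begin{proof}
For $u$ continuous, integrable and bounded below on $P$, set
\[
u^*(t)=\sup_{x\in P}\,\bigl(x\cdot t-u(x)\bigr),\qquad
\mD(u)=\int_Pu\,d\mu-\log\int_{\bR^n}e^{-u^*}dt .
\]
Replacing $u$ by its convex envelope preserves $u^*$ and does not increase
$\mD$. Adding an affine function preserves $\mD$, because $\mu$ has barycentre
$0$. So to minimize $\mD$ we may assume that $u$ is convex and $u\ge u(0)=0$.

Let $m=\int u\,d\mu$. A convex function is at most its mean over a ball centred
at the point, so $u\le C_Km$ on each compact $K\subset P$. Using this on a ball
about $0$, and then convexity, we get $u\le1$ on the ball of radius $c/(1+m)$.
Hence
\[
u^*(t)\ge\frac{c\,|t|}{1+m}-1,\qquad \mD(u)\ge m-n\log(1+m)-C .
\]
Thus $m$ is bounded along a minimizing sequence $u_j$, and a subsequence
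converges locally uniformly to a convex function $u$. We have
$u^*\le\liminf u_j^*$, and the $e^{-u_j^*}$ have a common integrable majorant.
By Fatou's lemma, applied to both terms of $\mD$, the function $u$ is a
minimizer. Add a constant so that $\phi=u^*$ satisfies $\int e^{-\phi}=1$.

Let $h\in C^0(\ov P)$ and let $\phi$ be differentiable at $t$. Every limit point
of a maximizing sequence for $x\cdot t-u(x)$ is a subgradient of $\phi$ at $t$,
and so equals $\nabla\phi(t)$. It follows that
$\frac{d}{d\eps}\big|_{0}(u+\eps h)^*(t)=-h(\nabla\phi(t))$. Since
$|(u+\eps h)^*-\phi|\le|\eps|\sup|h|$, we may differentiate $\mD(u+\eps h)$
under the integral, and we find
\[
\int_Ph\,d\mu=\int_{\bR^n}h(\nabla\phi)\,e^{-\phi}dt .
\]
So $\nabla\phi$ pushes $e^{-\phi}dt$ forward to $\mu$. As $\phi$ is Lipschitz,
Theorem~\ref{thm:Caf} applies with $k=0$, and then inductively with every $k$.
Hence $\nabla\phi:\bR^n\to P$ is a smooth diffeomorphism, and the change of
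variables formula gives \eqref{eq:MA}.
\end{proof}

\begin{lemma}\label{lem:C0}
If $u$ is an entire solution, then $\phi\ge c|t|-C$ for some $c>0$,
$\nabla u\in L^q(P)$ for every $q<\infty$, and $u$ extends continuously to
$\ov P$.
\end{lemma}

\begin{proof}
The first claim holds because $u$ is bounded near $0$. It implies that
$\int_P|\nabla u|^qd\mu=\int|t|^qe^{-\phi}dt$ is finite. Morrey's inequality
gives the last claim.
\end{proof}

\section{Two estimates}\label{sec:est}

Let $u$ be any entire solution. We identify functions of $t\in\bR^n$ with
functions of $x=\nabla\phi(t)\in P$. Constants may depend on $u$. Consider the
operator
\[
\mL=\sum\phi^{ij}\del_{t_i}\del_{t_j}+\sum b_i\del_{t_i},
\qquad(\phi^{ij})=(D^2\phi)^{-1}.
\]
Clearly $\mL\phi=n+b\cdot x$ is bounded. Equation \eqref{eq:MA} reads
\begin{equation}\label{eq:log}
\log\det D^2\phi+b\cdot\nabla\phi=-\phi+\text{const},
\end{equation}
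and differentiating it once gives $\mL x_j=-x_j$. This identity can also be
written $\sum_i\del_{x_i}(\gamma H_{ij})=-\gamma x_j$. In the variable $x$,
therefore,
\begin{equation}\label{eq:Lx}
\mL h=\tr(HD^2h)-x\cdot\nabla h=\dv_\mu(H\nabla h),
\qquad \dv_\mu X:=\gamma^{-1}\dv(\gamma X).
\end{equation}
In particular, if we put $f_k=H(\nu_k,\nu_k)/L_k>0$, then
\begin{equation}\label{eq:logL}
\mL\log L_k=\frac{1-f_k}{L_k}-1 .
\end{equation}

\subsection{The Hessian}

\begin{proposition}\label{prop:hess}
For every $k$ we have $f_k\le1$. Equivalently,
$D^2u\ge\nu_k\otimes\nu_k/L_k$, that is, $u-L_k\log L_k$ is convex.
\end{proposition}

\begin{proof}
The two forms are equivalent by the Cauchy--Schwarz inequality. We drop the
index $k$ and let subscripts denote derivatives in $t$. Put $w=\phi_{\nu\nu}$,
so that $L=1+\phi_\nu$ and $f=w/L$. For large $R$ let $\eta=R-\phi$. The set
$\{\eta\ge0\}$ is compact by Lemma~\ref{lem:C0}, so $f\eta$ attains its maximum
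over this set at a point where $\eta>0$.

Choose linear coordinates in which, at that point, $\phi_{ij}=\delta_{ij}$ and
$\nu=\sqrt w\,e_1$. Then $w_i=\sqrt w\,\phi_{\nu1i}$ and
$L_i=\sqrt w\,\delta_{1i}$. Differentiating \eqref{eq:log} twice gives
\[
\mL w=\sum_{i,j}\phi_{\nu ij}^2-w
\ \ge\ \frac1w\Bigl(w_1^2+2\sum_{i>1}w_i^2\Bigr)-w .
\]
For $i>1$ the equation $(f\eta)_i=0$ says that $w_i/w=\phi_i/\eta$. Hence
\[
\mL\log w\ \ge\ \sum_{i>1}\frac{\phi_i^2}{\eta^2}-1,
\qquad\text{while}\qquad
\mL\log\eta=-\frac{\mL\phi}{\eta}-\sum_{i\ge1}\frac{\phi_i^2}{\eta^2}.
\]
Add these and subtract \eqref{eq:logL} to obtain
\[
0\ \ge\ \mL\log(f\eta)\ \ge\
\frac{f-1}{L}-\frac{\mL\phi}{\eta}-\frac{\phi_1^2}{\eta^2}.
\]
Now $\phi_1^2=\phi_\nu^2/w=(L-1)^2/(fL)$, and $L$ and $\mL\phi$ are bounded.
Multiplying by $L\eta$ gives $f\eta\le\eta+C+C/(f\eta)$, with $C$ independent of
$R$. As $\phi$ is bounded below, the maximum of $f\eta$ is at most $R+C'$, with
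$C'$ independent of $R$. So at any fixed $t$ we have
$f(t)\le(R+C')/(R-\phi(t))$. Let $R\to\infty$.
\end{proof}

Write $\langle h,h'\rangle=H(\nabla h,\nabla h')$, with gradients taken in $x$.
The $\nu_k$ span $\bR^n$, so $H$ is bounded by Proposition~\ref{prop:hess}. The
Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:CS}
|\langle\log L_k,h\rangle|\le CL_k^{-1/2}|\nabla h|,\qquad
|\langle\log L_j,\log L_k\rangle|\le(L_jL_k)^{-1/2}.
\end{equation}
The function $(L_jL_k)^{-1/2}$ is integrable on $P$ when $j\ne k$, because
either $\nu_j$ and $\nu_k$ are linearly independent or $F_j$ and $F_k$ are
disjoint.

\subsection{The determinant}
Set $\Lambda=\sum_k\log L_k$. The next lemma justifies all our integrations by
parts.

\begin{lemma}\label{lem:parts}
Let $X$ be a smooth vector field on $P$. If $\dv_\mu X$ is bounded below and
$X\cdot\nabla\Lambda$ is bounded below by an integrable function, then
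$\int_P\dv_\mu X\,d\mu\le0$.
\end{lemma}

\begin{proof}
The Lipschitz functions $\chi_\eps=(1+\eps(\Lambda-\max\Lambda))_+$ have compact
support in $P$ and increase to $1$ as $\eps\downarrow0$. We have
\[
\int_P\chi_\eps\dv_\mu X\,d\mu
=-\eps\int_{\{\chi_\eps>0\}}X\cdot\nabla\Lambda\,d\mu\le C\eps ,
\]
and monotone convergence applies.
\end{proof}

\begin{proposition}\label{prop:det}
The function $\phi+\Lambda$ is bounded above. Equivalently,
$\det D^2u\le C/(L_1\cdots L_d)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:C0}, $v=u-u_o$ is bounded and $\nabla v\in L^3(P)$. So it
suffices to bound $\Theta=\phi+\Lambda-v$ from above. By \eqref{eq:Lx},
\[
\mL u=n-\phi-u,\qquad
\mL u_o=\sum_kf_k-\sum_k(L_k-1)(\log L_k+1)=\Lambda+O(1).
\]
Thus $-\mL v=\phi+\Lambda+O(1)$. Also $\mL\Lambda\ge-d$, by \eqref{eq:logL} and
Proposition~\ref{prop:hess}, and $\mL\phi$ is bounded. Hence there is a constant
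$C_0$ with
\begin{equation}\label{eq:sub}
\mL\Theta\ge\Theta-C_0 .
\end{equation}

Next we show that $\langle\Lambda,\Theta\rangle$ is integrable.
Lemma~\ref{lem:parts} applies to $X=H\nabla\Lambda$, for which
$X\cdot\nabla\Lambda\ge0$, and shows that $\mL\Lambda$ is integrable. Since
$\nabla_x\phi=(D^2u)x$, we have
$\langle\log L_k,\phi\rangle=\nu_k\cdot x/L_k=1-1/L_k$. Moreover
$\langle\log L_k,\log L_k\rangle=f_k/L_k$. By \eqref{eq:logL} these two terms,
each of which may fail to be integrable, add up to $-\mL\log L_k$. Therefore
\[
\langle\Lambda,\Theta\rangle
=-\mL\Lambda+\sum_{j\ne k}\langle\log L_j,\log L_k\rangle
-\langle\Lambda,v\rangle .
\]
The last two terms are integrable by \eqref{eq:CS}, as
$L_k^{-1/2}\in L^{3/2}(P)$.

Finally, let $\beta$ be a smooth, bounded, nondecreasing function that vanishes
exactly on $(-\infty,C_0]$, and take $X=\beta(\Theta)H\nabla\Theta$. Then
$X\cdot\nabla\Lambda$ is integrable, and by \eqref{eq:sub}
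\[
\dv_\mu X=\beta'(\Theta)\langle\Theta,\Theta\rangle+\beta(\Theta)\mL\Theta
\ \ge\ \beta(\Theta)(\Theta-C_0)\ \ge\ 0 .
\]
Lemma~\ref{lem:parts} forces $\beta(\Theta)(\Theta-C_0)\equiv0$, so
$\Theta\le C_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $u$ be an entire solution, as provided by Proposition~\ref{prop:exist}. We
check the boundary condition in the usual complex charts at the vertices,
see~\cite{Don,Leg}.

\subsection{Coordinates at a vertex}\label{ssec:vertex}
Fix a vertex $p$. As $P$ is simple, we may number the facets so that those
through $p$ are $F_1,\dots,F_n$. The relatively open sets
\[
U_p=\{x\in\ov P\mid L_j(x)>0\text{ for all }j>n\}
\]
cover $\ov P$ as $p$ varies. Use $L_1,\dots,L_n$ as affine coordinates for $x$,
and write $t=\sum_{i\le n}s_i\nu_i$, so that $s_i=\del u/\del L_i$. Since
$\nu_i\cdot p=-1$, the function
\[
\Phi(s)=\phi(t)-p\cdot t=\phi(t)+s_1+\dots+s_n
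\]
satisfies
\begin{equation}\label{eq:Phi}
\Phi\ge-u(p),\qquad \Phi_i=L_i>0,\qquad
|\Phi_{ij}|=|H(\nu_i,\nu_j)|\le\sqrt{L_iL_j},
\end{equation}
where the last bound is Proposition~\ref{prop:hess}.

\begin{lemma}\label{lem:lip}
If $K\subset U_p$ is compact, then $s_i-\log L_i$ is bounded on $K\cap P$ for
$i\le n$. Consequently $\nabla v$ is bounded on $P$.
\end{lemma}

\begin{proof}
From any point of $K\cap P$ we can increase the coordinate $L_i$ by a fixed
amount and remain in $P$. The function $u-L_i\log L_i$ is convex and bounded, so
its derivative in that direction is bounded above: $s_i-\log L_i\le C$. On the
other hand, by \eqref{eq:Phi} and Proposition~\ref{prop:det},
\[
\sum_{i\le n}s_i=\Phi-\phi\ \ge\ \Lambda-C\ \ge\ \sum_{i\le n}\log L_i-C'
\qquad\text{on }K\cap P .
\]
So each $s_i-\log L_i$ is also bounded below. It follows that $\nabla v$ is
bounded on $K\cap P$, and finitely many such sets $K$ cover $\ov P$.
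\end{proof}

\subsection{Smoothness in the complex chart}
For $z\in(\bC^*)^n$ put $y_i=|z_i|^2=e^{s_i}$ and $W(z)=\Phi(s)$.

\begin{lemma}\label{lem:smooth}
$W$ extends to a smooth, strictly plurisubharmonic function on $\bC^n$, and the
ratios $L_i/y_i$, $i\le n$, are bounded above and away from zero on bounded
sets.
\end{lemma}

\begin{proof}
Fix a ball $B\subset\bC^n$ and let $B^*=B\cap(\bC^*)^n$. By \eqref{eq:Phi},
$\Phi$ is bounded below and increasing in each $s_i$, so $W$ is bounded on
$B^*$. Since $u$ and $\nabla v$ are bounded,
\[
W=(x-p)\cdot\nabla u-u=-\sum_{j>n}L_j(p)\log L_j(x)+O(1).
\]
Here $L_j(p)>0$, so $x$ stays in a compact subset of $U_p$ when $z\in B^*$.
Lemma~\ref{lem:lip} now gives the assertion about $L_i/y_i$. By \eqref{eq:Phi},
the derivatives
\[
W_{z_i}=\frac{L_i}{z_i},\qquad
W_{z_i\bar z_j}=\frac{\Phi_{ij}}{z_i\bar z_j},\qquad
W_{z_iz_j}=\frac{\Phi_{ij}-\delta_{ij}L_i}{z_iz_j}
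\]
are therefore bounded on $B^*$. The coordinate hyperplanes have real codimension
two, so almost every segment in $B$ avoids them. Hence $W$ extends to a
$C^{1,1}$ function on $B$.

On $B^*$, equation \eqref{eq:log} becomes
\begin{equation}\label{eq:cma}
\log\det(W_{z_i\bar z_j})=-W-b\cdot x+\text{const},
\end{equation}
where $x$ is an affine function of the quantities $L_i=z_iW_{z_i}$. The right
side is Lipschitz on $B$. The eigenvalues of $(W_{z_i\bar z_j})$ are positive
and bounded, and their product is bounded away from zero, so they lie in some
interval $[\delta,\delta^{-1}]$.

As in Y.~Wang~\cite{YW}, we regard \eqref{eq:cma} as a real uniformly elliptic
equation. For a real symmetric $2n\times2n$ matrix $M$, let $M^{\bC}$ be the
complex Hessian of a function with real Hessian $M$, and set
\[
G(M)=\min_{\delta I\le N\le\delta^{-1}I}
\bigl(\tr(NM^{\bC})-\log\det N-n\bigr),
\]
where $N$ is Hermitian. Then $G$ is concave and uniformly elliptic, and
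$G(M)=\log\det M^{\bC}$ whenever $\delta I\le M^{\bC}\le\delta^{-1}I$. By
Theorem~\ref{thm:EK}, $W\in C^{2,\alpha}_{\rm loc}(B)$. So \eqref{eq:cma} holds
on all of $B$, and the Schauder estimates show that $W$ is smooth.
\end{proof}

\subsection{The boundary condition}
By Theorem~\ref{thm:Wh}, $W=F(y)$ with $F\in C^\infty(\bR^n)$. For
$y\in(0,\infty)^n$ the corresponding point of $P$ has coordinates
\[
L_i=y_iF_i(y),\qquad F_i=\del F/\del y_i .
\]
The Jacobian of this map is $\det(\Phi_{ij}/y_j)=\det(W_{z_i\bar z_j})$. By
Lemma~\ref{lem:smooth}, both the Jacobian and the $F_i$ are positive on the
closed orthant $[0,\infty)^n$.

Let $x^0\in U_p$. Along a sequence in $P$ tending to $x^0$, the $y_i$ are
bounded by Lemma~\ref{lem:lip}. So $x^0$ is the image of some
$y^0\in[0,\infty)^n$, and there is a smooth local inverse $x\mapsto y(x)$ on a
neighbourhood of $x^0$ in $\bR^n$, with $F_i(y(x))>0$. For $x\in P$ in this
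neighbourhood, $y(x)$ has positive coordinates. As $\nabla\phi$ is injective,
they are the numbers $e^{s_i}$ attached to $x$. From $u=\sum_{i\le n}s_iL_i-\Phi$
we get
\[
u-\sum_{i\le n}L_i\log L_i=-\sum_{i\le n}L_i\log F_i(y(x))-F(y(x)).
\]
The right side is smooth near $x^0$, and so are the remaining terms of $u_o$.
By a partition of unity, $v$ extends smoothly to a neighbourhood of $\ov P$.

Let $E$ be a face of positive dimension. The functions $u-L_k\log L_k$ are
convex on $\ov P$ by continuity. So on the relative interior of $E$ we have
$D^2(u|_E)(e,e)\ge(\nu_k\cdot e)^2/L_k$ for every vector $e$ tangent to $E$ and
every $k$ with $E\not\subset F_k$. If $e\ne0$, one of these $\nu_k\cdot e$ is
nonzero, because $E$ is bounded. Thus $D^2(u|_E)>0$. Undoing the normalization
of \S\ref{ssec:norm}, we obtain a solution of \eqref{eq:soliton} in
$\mS(P,\nu)$.

\subsection{Uniqueness}
The argument is an infinitesimal form of the convexity of $\mD$, which is
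Pr\'ekopa's inequality, compare~\cite{BB,CK}. Let $u$ and $\tilde u$ be
solutions of \eqref{eq:MA} satisfying the boundary condition. Both are entire,
and $h=\tilde u-u$ is smooth on $\ov P$. With $H$ and $\mL$ associated to $u$,
the two equations give
\[
x\cdot\nabla h-h=\log\det(I+HD^2h)\le\tr(HD^2h).
\]
That is, $\mL h+h\ge0$, with equality only where $D^2h=0$. By \eqref{eq:CS},
Lemma~\ref{lem:parts} applies to $X=H\nabla h$, so
\[
0\le\int_P(\mL h+h)\,d\mu\le\int_Ph\,d\mu .
\]
Exchanging $u$ and $\tilde u$ gives $\int_Ph\,d\mu\le0$. Hence $\mL h+h\equiv0$,
and $h$ is affine.

It remains to prove the last assertion of Theorem~\ref{thm:main}. By
Lemma~\ref{lem:KE}, the soliton is K\"ahler--Einstein if and only if $a=0$. By
\eqref{eq:a}, this means that the barycentre of $P$ is the preferred point.
Lemma~\ref{lem:bary} below completes the proof. \qed

\section{Proof of Theorem~\ref{thm:label}}

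We return to the notation of the introduction. The following criterion goes
back to Mabuchi~\cite{Mab} for Fano manifolds and is in~\cite{Leg} in general.
It is a direct consequence of the divergence theorem.

\begin{lemma}\label{lem:bary}
Let $(P,\nu)$ be monotone with preferred point $p$. Then $A_{(P,\nu)}$ is
constant if and only if $p$ is the barycentre $x_P$ of $P$.
\end{lemma}

\begin{proof}
On $F_k$ the outward normal component of $x-p$ is $1/(\lambda|\nu_k|)$. For
affine $f$, the divergence theorem applied to $f(x)(x-p)$ gives
\[
\int_{\del P}f\,d\sigma=\lambda\int_P\bigl((n+1)f-f(p)\bigr)\,dx .
\]
By \eqref{eq:A}, this says that
\[
\int_P\bigl(A_{(P,\nu)}-2n\lambda\bigr)f\,dx
=2\lambda\vol(P)\bigl(f(x_P)-f(p)\bigr).
\]
If $p=x_P$, take $f=A_{(P,\nu)}-2n\lambda$ to get $A_{(P,\nu)}=2n\lambda$. If
$A_{(P,\nu)}$ is constant, then $f=1$ shows that it equals $2n\lambda$. So
$f(x_P)=f(p)$ for all affine $f$, and $p=x_P$.
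\end{proof}

Each $L_k$ is determined by $P$ up to a positive factor. By the lemma, the
labellings sought in Theorem~\ref{thm:label} are exactly those with
$L_1(x_P)=\dots=L_d(x_P)$. This condition can always be met, and it fixes the
$L_k$ up to one common factor. \qed

\section{Application to K\"ahler--Einstein orbifolds}

\begin{proof}[Proof of Corollary~\ref{cor:KE}]
Theorems~\ref{thm:label} and~\ref{thm:main} give a labelling with a
K\"ahler--Einstein potential. Conversely, suppose that $\mS(P,\nu)$ contains
one. By Lemma~\ref{lem:KE} and the necessity of \eqref{eq:a}, $(P,\nu)$ is
monotone with preferred point $x_P$. This determines $\nu$ up to scale.

If the vertices of $P$ lie in $\bZ^n$, then $x_P$ is rational, as one sees by
triangulating $P$. So the functions $L_k/L_k(x_P)$ have rational coefficients,
and a multiple of $\nu$ lies in $\bZ^n$. A labelled polytope together with a
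lattice containing its normals defines a compact symplectic toric
orbifold~\cite{LT}. Its compatible toric K\"ahler metrics are the $g_u$ with
$u\in\mS(P,\nu)$~\cite{Abr,ACGT}. This gives existence. By the first paragraph
and Theorem~\ref{thm:main}, the only choices are the scale of $\nu$ and the
lattice. These change the orbifold by a homothety and by orbifold
coverings~\cite{ACGT}.
\end{proof}

\end{document}
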